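\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newcommand{\nc}{\mathbb C}
\newcommand{\nz}{\mathbb Z}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cI}{\mathcal I}
\newcommand{\cK}{\mathcal K}
\newcommand{\cP}{\mathcal P}
\newcommand{\vep}{\varepsilon}
\newcommand{\vphi}{\varphi}
\newcommand{\hot}{\mathbin{\hat\otimes}}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{ex}{Example}[section]

\begin{document}
\title{Complete Serre relations for generalized Drinfeld quantum affine algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ding and Iohara showed that the current realization of $U_q(\hat{\mathfrak{sl}}_n)$ remains a Hopf algebra for more general structure functions. We drop the Cartan matrix and give a complete set of Serre relations for arbitrary rational structure functions and for their formal deformations, including the elliptic ones. The relations are attached to strongly connected directed graphs and are indexed by the intersection cohomology of affine toric varieties. We also obtain a sharp bound for the order of all wheel conditions and a formula for the local Hilbert series of the shuffle algebra. As a special case, we present the quantum loop algebra of every symmetrizable Cartan matrix, and we show that relations on two nodes do not always suffice.
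\end{abstract}

\maketitle
\pagestyle{plain}

\section{Introduction.}

Drinfeld's current realization \cite{Dr} of a quantum affine algebra has two kinds of relations. The exchange relations are governed by rational functions $g_{ij}(z)$, and the Serre relations are read off from the Cartan matrix. Ding and Iohara \cite{DI} observed that the Drinfeld comultiplication uses only the identity $g_{ij}(z)g_{ji}(z^{-1})=1$. In type $A$ they allowed general functions $g_{ij}$, replaced the constant $q+q^{-1}$ in the cubic relation by a function $h_{ij}$, and obtained a Hopf algebra. They asked when this algebra is zero, and they expected $h_{ij}$ to have a geometric meaning. Other finite types are treated in \cite{HY}.

For general $g_{ij}$, however, the Cartan matrix does not tell us which Serre relations to impose. One wants a complete set, to which nothing can be added without destroying the comultiplication. Such relations are dual to the wheel conditions on the shuffle algebras of Feigin--Odesskii \cite{FO} and Enriquez \cite{E}. The most general result is due to Negu\c t \cite{N1}. For rational functions he identified the complete ideal with the kernel of the map to the shuffle algebra, and reduced its study to a local problem for directed graphs. He proved by primary decomposition that each wheel contributes finitely many relations in each degree. This gives neither the number of the relations nor the order of the derivatives in the wheel conditions.

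Explicit answers have been found one family at a time. They cover quivers with generic parameters \cite{NSS}, symmetric Cartan matrices \cite{N2}, toric Calabi--Yau quivers \cite{N3}, strongly symmetrizable Cartan matrices \cite{N4}, and orthosymplectic superalgebras \cite{NT}. The last paper meets a wheel in seven variables that involves a derivative, and asks for a general explanation of such wheels.

In this paper, we will treat all structure functions at once. A wheel is a strongly connected graph, with a cycle rank $\rho$ and an affine toric variety $M$ of dimension $\rho$. We attach to it Serre relations indexed by a basis of the intersection cohomology of $M$, and we prove that these are complete. Their degrees lie in the interval $(\rho/2,\rho]$, and the wheel conditions have order less than $\rho/2$. All three bounds are attained. We also compute the Hilbert series of the local problem for every graph.

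The geometry is that of cohomological Hall algebras \cite{KS}. For symmetric quivers, a similar degree bound is due to Efimov \cite{Ef}, and the role of intersection cohomology was discovered in \cite{MR,DM}. Our graphs need not be symmetric, and what we study is the subalgebra generated by the currents. We identify it with the part of a direct image that is supported at a point, using an idea of de Cataldo and Migliorini \cite{dCM}. The resulting recursion resembles the Coulomb branch formula of \cite{MPS}.

\section{}

Let $I$ be a finite set and let $q\in\nc^*$, $q^2\ne1$. For $i,j\in I$ choose nonzero homogeneous Laurent polynomials $Q_{ij}(z,w)$ with $\deg Q_{ij}=\deg Q_{ji}$, and series $u_{ij}(t)=\exp\sum_{m>0}\kappa_{ij,m}p^mt^m$ with $\kappa_{ij,m}\in\nc[[p]]$. The structure functions are
\[
g_{ij}(z/w)=-\frac{Q_{ij}(z,w)}{Q_{ji}(w,z)}\cdot\frac{u_{ij}(z/w)}{u_{ji}(w/z)} .
\]
We assume that the first fraction is finite and nonzero at $z=0$, and we expand it in powers of $z/w$. Every family of rational functions with $g_{ij}(t)g_{ji}(t^{-1})=1$ and $g_{ij}(0)\neq0,\infty$ has this form with $u_{ij}=1$. (For $i=j$ the zeros and the poles are mutually inverse, and a factor $z-w$ in $Q_{ii}$ adjusts the sign.)

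We work over $\Bbbk=\nc[[p^{1/2}]]/(p^{\nu/2})$ for an arbitrary $\nu\ge1$. The rational case is $\nu=1$, and the limit $\nu\to\infty$ gives algebras over $\nc[[p^{1/2}]]$.

A \emph{coloured set} is a finite set $V\subset\nz$ with a map $a\mapsto i_a\in I$. Put $R_V=\Bbbk[z_a^{\pm1}]_{a\in V}$ and, for $a\ne b$,
\[
\zeta_{ab}=\operatorname{sgn}(b-a)\,Q_{i_ai_b}(z_a,z_b)\,u_{i_ai_b}(z_a/z_b),
\]
so that $\zeta_{ab}/\zeta_{ba}=g_{i_ai_b}(z_a/z_b)$. For a total order $\sigma$ of $V$, written $\prec$, put $\Pi_\sigma=\prod_{a\prec b}\zeta_{ab}$. Let $J_V\subset R_V$ be the ideal generated by the $\Pi_\sigma$. A family $f=(f_\sigma)$ of elements of $R_V$ is \emph{admissible} if
\[
\mu(f):=\sum_\sigma f_\sigma\Pi_\sigma=0 .
\]
The $u_{ij}$ are units. Hence, after rescaling each $f_\sigma$, the map $\mu$ is obtained by extension of scalars from the case $\Bbbk=\nc$, $u_{ij}=1$. This is the dressing of \cite{JKOS}.

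We write $x^+_\sigma$ for the product of the currents $x^+_{i_a}(z_a)$ from left to right in the order $\sigma$. We write $x^-_\sigma$ for the product of the $x^-_{i_a}(z_a)$ from right to left. Let $\delta(z)=\sum_{n\in\nz}z^n$.

\begin{defn}
The algebra $U=U(g)$ is generated by an invertible central element $\gamma=q^{c/2}$, invertible elements $k_i,k_i'$, elements $h_i(m),h_i'(m)$ for $m\ne0$, and the coefficients of $x_i^\pm(z)=\sum_{m\in\nz}x_i^\pm(m)z^{-m}$. Put
\begin{align*}
\vphi_i(z)&=k_i\exp\sum_{m>0}\bigl(h_i(-m)z^m+p^{m/2}h_i(m)z^{-m}\bigr),\\
\psi_i(z)&=k'_i\exp\sum_{m>0}\bigl(p^{m/2}h'_i(-m)z^m+h'_i(m)z^{-m}\bigr).
\end{align*}
The relations are
\begin{align}
&[\vphi_i(z),\vphi_j(w)]=[\psi_i(z),\psi_j(w)]=0,\label{r1}\\
&\vphi_i(z)\psi_j(w)\vphi_i(z)^{-1}\psi_j(w)^{-1}=g_{ij}(\gamma^{-2}z/w)/g_{ij}(\gamma^2z/w),\label{r2}\\
&\vphi_i(z)x_j^\pm(w)\vphi_i(z)^{-1}=g_{ij}(\gamma^{\mp1}z/w)^{\pm1}x_j^\pm(w),\label{r3}\\
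&\psi_i(z)x_j^\pm(w)\psi_i(z)^{-1}=g_{ji}(\gamma^{\mp1}w/z)^{\mp1}x_j^\pm(w),\label{r4}\\
&[x_i^+(z),x_j^-(w)]=\frac{\delta_{ij}}{q-q^{-1}}\bigl\{\delta(\gamma^{-2}z/w)\psi_i(\gamma w)-\delta(\gamma^2z/w)\vphi_i(\gamma z)\bigr\},\label{r5}\\
&\sum_\sigma f_\sigma x_\sigma^\pm=0\quad\text{for every coloured set and every admissible }f.\label{r6}
\end{align}
\end{defn}

Here (\ref{r1})--(\ref{r4}) stand for the relations among the generators that one gets by taking logarithms and cancelling powers of $p$. The cancellation is possible because the coefficient of $t^{-m}$ in $\log g_{ij}(t)$ is divisible by $p^m$ for $m>0$.

Let $U^0$ be the algebra defined by $\gamma,k,k',h,h'$ and the relations (\ref{r1}), (\ref{r2}). Let $F^\pm$ be the free algebra on the $x_i^\pm(m)$. The coefficients of (\ref{r6}) span an ideal $K^\pm\subset F^\pm$, and we put $U^\pm=F^\pm/K^\pm$. An element of $F^+$ with colours $V$ is the constant term of $\sum f_\sigma x_\sigma^+$ for a unique $f$ invariant under the group $G$ of colour-preserving permutations. The map $\mu$ is $G$-equivariant up to the sign character. So it identifies the corresponding component of $U^+$ with the $G$-antisymmetric part of $J_V$. After division by Vandermonde determinants, this is the shuffle algebra generated by the currents.

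The algebra $U$ is graded by the mode number $m$. The homogeneous elements of $U\hot U$ are the series in which the degree of the second factor is bounded below. We put $\hat U=\bigoplus_d\varprojlim_m U_d/(UU_{\ge m})_d$. This completion acts on highest weight representations, which is the setting intended in \cite{DI}.

\begin{thm}\label{hopf}
{\rm(a)} With $\gamma_1=\gamma\otimes1$ and $\gamma_2=1\otimes\gamma$, the following formulas define a Hopf algebra structure $\Delta:U\to U\hot U$, $\vep:U\to\Bbbk$, $\mathsf a:U\to\hat U$.

\noindent{\bf Coproduct}
\begin{align*}
\Delta\gamma&=\gamma\otimes\gamma,\\
\Delta x_i^+(z)&=x_i^+(z)\otimes1+\vphi_i(\gamma_1z)\otimes x_i^+(\gamma_1^2z),\\
\Delta x_i^-(z)&=1\otimes x_i^-(z)+x_i^-(\gamma_2^2z)\otimes\psi_i(\gamma_2z),\\
\Delta\vphi_i(z)&=\vphi_i(\gamma_2^{-1}z)\otimes\vphi_i(\gamma_1z),\qquad
\Delta\psi_i(z)=\psi_i(\gamma_2z)\otimes\psi_i(\gamma_1^{-1}z).
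\end{align*}
{\bf Counit}
\[\vep(\gamma)=\vep(\vphi_i(z))=\vep(\psi_i(z))=1,\qquad\vep(x_i^\pm(z))=0.\]
{\bf Antipode}
\begin{gather*}
\mathsf a(\gamma)=\gamma^{-1},\qquad \mathsf a(\vphi_i(z))=\vphi_i(z)^{-1},\qquad \mathsf a(\psi_i(z))=\psi_i(z)^{-1},\\
\mathsf a(x_i^+(z))=-\vphi_i(\gamma^{-1}z)^{-1}x_i^+(\gamma^{-2}z),\qquad
\mathsf a(x_i^-(z))=-x_i^-(\gamma^{-2}z)\psi_i(\gamma^{-1}z)^{-1}.
\end{gather*}

{\rm(b)} Multiplication $U^-\otimes U^0\otimes U^+\to U$ is bijective. In particular $U\neq0$.

{\rm(c)} No further relation can be added. More precisely, let $L\subset U^+$ be a submodule, graded by degree and colours, that lies in the span of products of at least two generators. If $\Delta L\subset U^0L\hot U^++U^0U^+\hot L$, then $L=0$.
\end{thm}

\noindent{\it Proof.}
For $V=A\sqcup B$ and orders $\alpha$ of $A$ and $\beta$ of $B$, put
\[
f_{\alpha\beta}=\sum_{\sigma|_A=\alpha,\ \sigma|_B=\beta}f_\sigma\prod_{a\in A,\,b\in B,\,a\prec b}\frac{\zeta_{ab}}{\zeta_{ba}} .
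\]
Then
\begin{equation}\label{split}
\sum_{\alpha,\beta}f_{\alpha\beta}\Pi_\alpha\Pi_\beta=\mu(f)\Big/\prod_{a\in A,\,b\in B}\zeta_{ba}.
\end{equation}
Let $f$ be admissible, and expand $(f_{\alpha\beta})$ in the $z_b/z_a$ or in the $z_a/z_b$. By (\ref{split}), each component that is homogeneous in $z_A$ and in $z_B$ lies in
\begin{equation}\label{ker}
\ker(\mu_A\otimes\mu_B)=\ker\mu_A\otimes(\text{all})+(\text{all})\otimes\ker\mu_B .
\end{equation}

(b) The algebra $\tilde U$ defined by (\ref{r1})--(\ref{r5}) equals $F^-\otimes U^0\otimes F^+$ by the diamond lemma. The only ambiguity that needs a check is the conjugation of (\ref{r5}), with $i=j$, by a Cartan current. Conjugation by $\vphi_l(y)$ multiplies the left side by $g_{li}(\gamma^{-1}y/z)/g_{li}(\gamma y/w)$. This equals $1$ on the support of the second $\delta$. On the support of the first, it is the factor that (\ref{r2}) gives for $\psi_i(\gamma w)$. The case of $\psi_l(y)$ is symmetric.

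The Cartan generators act on a family $f$ by multiplication by scalars or by power sums, so they normalize $U^0K^+$. In $[\sum f_\sigma x_\sigma^+,x_j^-(w)]$, move the Cartan current that replaces $x^+_{i_b}(z_b)$ to the left. The coefficient of $x_\alpha^+$ becomes $f_{\alpha\beta}$ with $B=\{b\}$. It is expanded in $z_b/z_a$ for the $\vphi$-term and in $z_a/z_b$ for the $\psi$-term. So $[K^+,x_j^-(m)]\subset U^0K^+$ by (\ref{ker}).

The algebra $\tilde U$ has an anti-automorphism that exchanges $x^+$ and $x^-$, fixes $\vphi$ and $\psi$, and inverts $\gamma$. It gives the corresponding facts for $K^-$. Hence $K^-U^0F^++F^-U^0K^+$ is an ideal of $\tilde U$, which proves (b).

(a) The map $\Delta$ respects (\ref{r1})--(\ref{r5}) by the computation in the proof of \cite[Theorem 2.1]{DI}, which does not involve the Cartan matrix. (When $g_{ij}\ne g_{ji}$, the indices in (\ref{r4}) must be placed as above.) For (\ref{r6}), we move the $\vphi$'s to the left and get
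\begin{equation}\label{cop}
\Delta\sum_\sigma f_\sigma x_\sigma^+=\sum_{V=A\sqcup B}\sum_{\alpha,\beta}f_{\alpha\beta}\prod_{b\in B}\vphi_{i_b}(\gamma_1z_b)\,x_\alpha^+(z_A)\otimes x_\beta^+(\gamma_1^2z_B),
\end{equation}
expanded in the $z_b/z_a$. This vanishes in $U\hot U$ by (\ref{ker}). For $x^-$ we move the $\psi$'s to the right. The coefficients are then $f_{\alpha\beta}\prod_{a\in A,b\in B}\zeta_{ba}/\zeta_{ab}$, and the same argument applies. Coassociativity and the counit axioms are immediate on the generators.

For the antipode we follow Takeuchi \cite{T}. The degree-preserving linear maps $U\to\hat U$ form an associative algebra under convolution. The sums converge because the degree of the second factor tends to infinity. The formulas make $U^0$ an ordinary Hopf algebra. Extend its antipode to a degree-preserving linear map $\mathsf a_0$ on $U$. Then $\vep-\mathsf a_0*\mathrm{id}$ and $\vep-\mathrm{id}*\mathsf a_0$ vanish on $U^0$. So their $(n+1)$-st convolution powers vanish on words with at most $n$ letters $x^\pm$. Hence $\mathrm{id}$ has a convolution inverse $\mathsf a$. As in any bialgebra, $\mathsf a$ is an anti-homomorphism, and the antipode axioms force the stated values.

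(c) Let $r\in L$ be nonzero and homogeneous, of minimal length $n$. It is the constant term of $\sum f_\sigma x_\sigma^+$ with $f$ invariant under $G$. The part of $\Delta r$ of lengths $(n-1,1)$ vanishes. Hence so does the part of the iterated coproduct of lengths $(1,\dots,1)$. Apply $\vep\otimes\mathrm{id}:U^0U^+\to U^+$ in each factor. By (\ref{cop}), the component with colours $i_1,\dots,i_n$ is the constant term of
\[
|G|\,\frac{\mu(f)}{\prod_{a<b}\zeta_{ba}}\;x_{i_1}^+(z_1)\otimes\dots\otimes x_{i_n}^+(z_n).
\]
So $\mu(f)=0$ and $r=0$, a contradiction. \qed

\medskip
The function $h_{ij}$ of \cite{DI} is precisely the one that makes their cubic relation admissible once denominators are cleared. So, for our structure functions, with $g_{ij}=g_{ji}$ and with $g_{ij}=1$ for non-adjacent nodes, their algebra maps to $U$ and is not zero.

For rational functions and $\gamma=1$, Theorem \ref{hopf} is essentially contained in \cite{N1}. Its weakness is that (\ref{r6}) imposes all possible relations without saying what they are. We now replace (\ref{r6}) by a finite list for each wheel. This is our main result.

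Let $\Gamma$ be a directed graph without loops, with vertex set $V$, edge set $E$, and $n_{ab}$ edges from $a$ to $b$. Put
\[
S_\Gamma=\nc[y_a]_{a\in V},\qquad m_\sigma=\prod_{a\prec b}(y_a-y_b)^{n_{ab}},\qquad\rho=|E|-|V|+1 .
\]
Let $J_\Gamma\subset S_\Gamma$ be the ideal generated by the $m_\sigma$. A \emph{syzygy of degree $k$} is a family $(s_\sigma)$ of polynomials in the differences $y_a-y_b$ such that $\sum s_\sigma m_\sigma=0$ and each $s_\sigma m_\sigma$ is homogeneous of degree $k$.

For $v\in(\nc^*)^V$, with $V$ a coloured set, put $y_a=z_a/v_a$ and write
\[
\zeta_{ab}=(y_a-y_b)^{n_{ab}}\,\zeta^v_{ab}
\]
with $n_{ab}$ as large as possible. This defines a graph $\Gamma_v$. We call $v$ a \emph{wheel} if $|V|\ge2$ and $\Gamma_v$ is strongly connected. Up to scaling, each coloured set carries finitely many wheels.

\begin{defn}
The algebra $U'(g)$ has the generators of Definition 2.1, the relations (\ref{r1})--(\ref{r5}), the quadratic relations
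\begin{equation}\label{quad}
\zeta_{21}\,x^\pm_{1\prec2}=\zeta_{12}\,x^\pm_{2\prec1}\qquad(V=\{1,2\},\ \text{all colours}),
\end{equation}
and the Serre relations
\begin{equation}\label{serre}
\sum_\sigma s_\sigma(z/v)\prod_{a\prec b}\zeta^v_{ba}\;x_\sigma^\pm=0 .
\end{equation}
Here $v$ runs over the wheels, and $s$ runs over the syzygies of $\Gamma_v$ of degree $k$ with $\rho/2<k\le\rho$.
\end{defn}

The shape of (\ref{serre}) is modelled on the relations in \cite{N2,N3}. These relations are admissible, since $\Pi_\sigma\prod_{a\prec b}\zeta^v_{ba}=m_\sigma\prod_{a\ne b}\zeta^v_{ab}$.

The torus $T=(\nc^*)^V$ acts on $\nc^E$, with weight $y_a-y_b$ on the coordinate $r_e$ of an edge $e:a\to b$. Let $M_\Gamma=\operatorname{Spec}\nc[\nc^E]^T$. For $\Gamma$ strongly connected this is an affine toric variety of dimension $\rho$, and we put
\[
P_\Gamma(t)=\sum_k\dim IH^{2k}(M_\Gamma)\,t^k .
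\]
This polynomial is combinatorial. It is Stanley's $g$-polynomial of the polytope dual to a cross-section of the cone of nonnegative circulations on $\Gamma$ \cite{St,Fi}. It equals $1$ for a single vertex, and otherwise it has degree less than $\rho/2$.

Below, $\cP$ always denotes a partition of $V$ into blocks $B$ that induce strongly connected subgraphs. Single vertices are allowed as blocks. We write $\Gamma/\cP$ for the graph obtained by contracting the blocks and deleting the edges inside them.

\begin{thm}\label{main}
For each strongly connected graph $\Gamma$ with at least two vertices there are two graded spaces, depending only on $\Gamma$:
\begin{itemize}
\item a space $\Sigma_\Gamma$ of syzygies, with Poincar\'e polynomial $t^\rho P_\Gamma(t^{-1})$;
\item a space $\cD_\Gamma$ of differential operators in the $y_a$ with constant coefficients, with Poincar\'e polynomial $P_\Gamma(t)$.
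\end{itemize}
They have the following properties for all structure functions $g$.

{\rm(a)} The ideal $K^\pm$ is generated by the coefficients of (\ref{quad}) and of the relations (\ref{serre}) with $s\in\Sigma_{\Gamma_v}$. Hence $U'(g)=U(g)$, and $U'(g)$ has the Hopf algebra structure and the other properties of Theorem \ref{hopf}.

{\rm(b)} An element $f\in R_V$ lies in $J_V$ if and only if, for every wheel $v$ on a subset $B\subset V$ and every $D\in\cD_{\Gamma_v}$, the function $Df$ vanishes on the locus where all $z_a/v_a$, $a\in B$, are equal. In particular, wheel conditions of order less than $\rho/2$ suffice.

{\rm(c)} Near any point $v$ the ideal $J_V$ is generated by $J_{\Gamma_v}$. For every graph $\Gamma$ there is an isomorphism
\[
S_\Gamma\cong\bigoplus_\cP J_{\Gamma/\cP}\otimes\bigotimes_{B\in\cP}IH^*(M_B)
\]
of graded representations of the group of permutations of $V$ that preserve the $n_{ab}$, where $IH^{2k}$ has degree $k$. In particular, the Hilbert series of $J_\Gamma$ is determined recursively by
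\[
\frac1{(1-t)^{|V|}}=\sum_\cP \operatorname{Hilb}(J_{\Gamma/\cP};t)\prod_{B\in\cP}P_B(t).
\]
\end{thm}

The proof needs three lemmas. Let $\cA_\Gamma$ be the $S_\Gamma$-module with generators $e_\sigma$ and relations
\begin{equation}\label{loc}
(y_b-y_a)^{n_{ba}}e_\sigma=(y_a-y_b)^{n_{ab}}e_{\sigma'},
\end{equation}
where $\sigma'$ is obtained from $\sigma$ by exchanging two neighbours $a\prec b$. Let $\cK_\Gamma$ be the kernel of the map $\cA_\Gamma\to S_\Gamma$, $e_\sigma\mapsto m_\sigma$.

Let $L_\sigma\subset\nc^E$ be the subspace where $r_e=0$ for all $e:a\to b$ with $a\prec b$. Its class in $H_T^*(\nc^E)=S_\Gamma$ is $m_\sigma$. The union $N$ of the $L_\sigma$ consists of the points whose support contains no oriented cycle. It is the fibre of $\nc^E\to M_\Gamma$ over the vertex $0$.

\begin{lemma}\label{pres}
The map $e_\sigma\mapsto[L_\sigma]$ is an isomorphism from $\cA_\Gamma$ to $H^*_{T,N}(\nc^E)$, the equivariant cohomology with supports in $N$.
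\end{lemma}

\noindent{\it Proof.}
For $r\in N$, let $\ell(b)$ be the maximal length of a path in the support of $r$ that ends at $b$. The function $\ell$ can only decrease under specialization, so it stratifies $N$. A stratum $Y$ is given by two conditions:
\begin{itemize}
\item $r_e=0$ for $e:a\to b$, unless $\ell(a)<\ell(b)$;
\item if $\ell(b)>0$, the $r_e$ with $e:a\to b$ and $\ell(a)=\ell(b)-1$ do not all vanish.
\end{itemize}
So $[Y/T]$ is a vector bundle over a tower of projective bundles over the classifying space of a torus. It is smooth and has only even cohomology. Therefore $H^*_{T,N}(\nc^E)$ is even.

Let $\tilde T=T\times(\nc^*)^E$, and let $\eta_e$ be the $\tilde T$-weight of $r_e$. By evenness the Leray spectral sequence degenerates. So $H^*_{T,N}(\nc^E)$ is obtained from $H^*_{\tilde T,N}(\nc^E)$ by setting $\eta_e=y_a-y_b$.

The $\tilde T$-orbit with support $D\subset E$ contributes $\prod_{e\notin D}\eta_e\cdot S_\Gamma[\eta_e:e\notin D]$ to $H^*_{\tilde T}(\nc^E)=S_\Gamma[\eta]$. All these contributions are even. Hence $H^*_{\tilde T,N}(\nc^E)$ is the ideal generated by the monomials $\prod_{e\notin D}\eta_e$ with $D$ acyclic. Equivalently, it is generated by the monomials $\tilde m_\sigma=[L_\sigma]$.

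The relations in a monomial ideal are generated by the binomial relations between pairs of generators $\tilde m_\sigma,\tilde m_\tau$. Join $\sigma$ to $\tau$ by a shortest chain of exchanges of neighbours. Each order in the chain agrees with $\sigma$ or with $\tau$ on every pair of vertices. So its monomial divides $\operatorname{lcm}(\tilde m_\sigma,\tilde m_\tau)$. Thus the relations for exchanges of neighbours suffice, and they specialize to (\ref{loc}). \qed

\medskip
Let $\pi:[\nc^E/T]\to M_\Gamma$ be the quotient map and let $\cE_\Gamma=R\pi_*\nc$. We use the following form of the decomposition theorem, from \cite[Theorems 1.1 and 5.1]{K}; for quivers see \cite[\S4.1]{DM}. If $\pi$ is the map from a smooth stack with affine diagonal to its good moduli space, then $R\pi_*$ satisfies base change and $R\pi_*\nc$ is pure. It is therefore a direct sum of shifts of simple perverse sheaves.

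Both the global cohomology of $\cE_\Gamma$ and its stalk at $0$ equal $S_\Gamma$. Hence, for each summand too, the global cohomology equals the stalk at $0$. The costalk of $\cE_\Gamma$ at $0$ is $\cA_\Gamma$, by Lemma \ref{pres}.

A simple perverse sheaf other than the skyscraper at $0$ has its stalk at $0$ in negative degrees and its costalk in positive degrees. Consequently:
\begin{equation}\label{zero}
\text{for such a sheaf, the map from the costalk to the stalk at $0$ is zero.}
\end{equation}

For a partition $\cP$, let $M_\cP=\prod_BM_B\subset M_\Gamma$, and let $O_\cP$ be its open orbit. Let $\cI_\cP=\boxtimes_B\cI_B$ be the intersection complex of $M_\cP$, shifted so that it restricts to $\nc$ on $O_\cP$. Polynomials of degree $k$ are placed in cohomological degree $2k$.

\begin{lemma}\label{dec}
We have $\cE_\Gamma\cong\bigoplus_\cP\cI_\cP\otimes J_{\Gamma/\cP}$. At a point of $O_\cP$ the stalk of $\cE_\Gamma$ is $S_{\Gamma/\cP}$, and the stalk of the summand indexed by $\cP$ is the subspace $J_{\Gamma/\cP}$.
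\end{lemma}

\noindent{\it Proof.}
By (\ref{zero}), the sum of the summands supported at $0$ has as its stalk the image of $\cA_\Gamma\to S_\Gamma$. This image is $J_\Gamma$.

The variety $M_\Gamma$ is the disjoint union of orbits $O_D$, where $D\subset E$ runs over the unions of oriented cycles. The orbit $O_D$ is the image of $(\nc^*)^D$. Invert the invariant monomials of the cycles in $D$. This gives a neighbourhood of $O_D$ whose preimage is $(\nc^*)^D\times\nc^{E\setminus D}$. Use $T$ to set the coordinates on a spanning forest of $D$ equal to $1$. The neighbourhood becomes $O_D\times M_{\Gamma'}$, where $\Gamma'$ is obtained by contracting the edges of $D$. On it $\cE_\Gamma=\nc\boxtimes\cE_{\Gamma'}$.

Consider a simple summand whose support has its generic point in $O_D$. On this neighbourhood it has the form $\nc\boxtimes\mathcal L$, where $\mathcal L$ is a summand of $\cE_{\Gamma'}$ supported at $0$. So it is a shift of the intersection complex of $\overline{O_D}$.

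If $\Gamma'$ has a loop, then $M_{\Gamma'}$ has a factor $\nc$ along which $\cE_{\Gamma'}$ is constant, and there is no such $\mathcal L$. Otherwise $D$ is the set of all edges inside the blocks of a partition $\cP$, and $\Gamma'=\Gamma/\cP$. The first paragraph, applied to $\Gamma/\cP$, finishes the proof. \qed

\medskip
We now realize this decomposition by maps that come from smaller graphs. In each strongly connected graph $B$ fix a vertex $b$. The diagonal $\nc^*\subset T$ acts trivially, so $\cE_B=\bar\cE_B\otimes\nc[y_b]$. The stalk and costalk of $\bar\cE_B$ at $0$ are $\bar S_B$ and $\bar\cA_B$. These are defined like $S_B$ and $\cA_B$, using polynomials in the differences only.

By Lemma \ref{dec}, $\cI_B$ occurs exactly once in $\bar\cE_B$. Fix an inclusion $\iota_B:\cI_B\to\bar\cE_B$ and a projection $\lambda_B:\bar\cE_B\to\cI_B$, both equal to the identity on the open orbit. With $\cE_\cP=\boxtimes_B\cE_B$, their products give maps
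\[
\cI_\cP\otimes S_{\Gamma/\cP}\xrightarrow{\ \iota\ }\cE_\cP\xrightarrow{\ \lambda\ }\cI_\cP\otimes S_{\Gamma/\cP},
\]
which are the identity on the stalks over $O_\cP$.

The complex $\cE_\cP$ is the direct image of $\nc$ from the subspace where all edges between blocks vanish. So there is a restriction map $\cE_\Gamma\to\cE_\cP$. Compose it with $\lambda$ and with a graded projection $S_{\Gamma/\cP}\to J_{\Gamma/\cP}$. We obtain
\[
\Psi_\cP:\cE_\Gamma\to\cI_\cP\otimes J_{\Gamma/\cP}.
\]

For an order $\tau$ of the blocks, let $Z_\tau\subset\nc^E$ be the subspace where the edges from earlier to later blocks vanish. Every cycle supported in $Z_\tau$ lies inside a block. So the direct image of $\nc$ from $Z_\tau$ is again $\cE_\cP$, and we get a Gysin map
\[
j_\tau:\cE_\cP[-2\operatorname{codim}Z_\tau]\to\cE_\Gamma .
\]
On the stalks over $O_\cP$ it is multiplication by the generator $m_\tau$ of $J_{\Gamma/\cP}$. On the costalks at $0$ it is the concatenation map $\bigotimes_B\cA_B\to\cA_\Gamma$, because it sends $\prod_BL_{\sigma_B}$ to the subspace $L_\sigma$ of the concatenated order.

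Choose a graded linear section of the surjection $\bigoplus_\tau S_{\Gamma/\cP}\to J_{\Gamma/\cP}$ given by the $m_\tau$. Compose it with $\sum_\tau j_\tau\iota$. We obtain
\[
\Phi_\cP:\cI_\cP\otimes J_{\Gamma/\cP}\to\cE_\Gamma .
\]

\begin{lemma}\label{iso}
The maps $\Phi=\sum_\cP\Phi_\cP$ and $\Psi=(\Psi_\cP)_\cP$ are isomorphisms.
\end{lemma}

\noindent{\it Proof.}
Decompose $\cE_\Gamma$ as in Lemma \ref{dec}. It suffices to check the claim on perverse cohomology sheaves. These are semisimple, and the simple objects attached to different $\cP$ are not isomorphic. So the induced maps are block diagonal. The block of $\cP$ is a graded endomorphism of $J_{\Gamma/\cP}$, and it can be read off from the stalk of the diagonal component at a point of $O_\cP$. By the construction and the last assertion of Lemma \ref{dec}, it is the identity. \qed

\medskip
\noindent{\it Proof of Theorem \ref{main}.}
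Let $B$ be strongly connected with at least two vertices. Let $\Sigma_B\subset\bar\cA_B$ be the image under $\iota_B$ of the costalk of $\cI_B$ at $0$, and lift a homogeneous basis to families $(s_\sigma)$. By (\ref{zero}) these families are syzygies.

The map $\lambda_B$ induces a graded surjection $\bar S_B\to IH^*(M_B)$. It kills $\bar S_B\cap J_B$, again by (\ref{zero}). Let $\cD_B$ be the space of linear functionals on $\bar S_B$ that factor through it. We view them as differential operators in the $y_a$, $a\ne b$, evaluated at $y_a=y_b$.

The surjection shows that $IH^*(M_B)$ is even. So $\cD_B$ has Poincar\'e polynomial $P_B(t)$, and Verdier duality gives $t^\rho P_B(t^{-1})$ for $\Sigma_B$. The support condition for $\cI_B$ gives $\deg P_B<\rho/2$. Thus the degrees of $\Sigma_B$ lie in $(\rho/2,\rho]$.

By the remark on dressing, we may assume from now on that $\Bbbk=\nc$ and $u_{ij}=1$.

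(a) Take the costalk of $\Phi$ at $0$. The summand of the partition into single vertices maps isomorphically onto $J_\Gamma$. The other summands map to zero in $S_\Gamma$ by (\ref{zero}), so their sum is $\cK_\Gamma$. By the construction of $\Phi$, the module $\cK_\Gamma$ is therefore generated by concatenations
\begin{equation}\label{conc}
s_{B_1}s_{B_2}\cdots s_{B_l}.
\end{equation}
Here the $B_j$ are the blocks of some $\cP$ in some order, and at least one block is not a single vertex. For such a block $s_{B_j}\in\Sigma_{B_j}$, and for a single vertex $s_{B_j}$ is the generator.

Let $V$ be a coloured set. Let $W\subset\ker\mu$ be the $R_V$-submodule generated by the relations (\ref{quad}) and (\ref{serre}) on subsets of $V$, with $s\in\Sigma$, multiplied on both sides by the remaining currents. We must show that $W=\ker\mu$. It suffices to do so in the local ring at each $v\in(\nc^*)^V$.

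This ring is a localization of $S_{\Gamma_v}$, and the $\zeta^v_{ab}$ are units in it. Use the basis $e_\sigma=\prod_{a\prec b}\zeta^v_{ba}\,x_\sigma^\pm$. Up to units, $\mu$ becomes $e_\sigma\mapsto m_\sigma$ and the quadratic relations become (\ref{loc}). So $\ker\mu$ modulo the quadratic relations is the localization of $\cK_{\Gamma_v}$.

Now consider an element (\ref{conc}). The factors $\zeta^v_{ba}$ between different blocks are the same in all of its terms. So, up to a unit, it is a product of single currents and of left sides of (\ref{serre}) for the wheels $v|_{B_j}$. Hence it lies in $W$.

(b) Take the global cohomology of $\Psi$. For the partition into single vertices, $\Psi_\cP$ is a projection onto $J_\Gamma$. For any other $\cP$, the map $\Psi_\cP$ factors through $\lambda_B\otimes1$ for a block $B$ with $|B|\ge2$. The map $\lambda_B\otimes1$ kills $J_BS_\Gamma$. This ideal contains $J_\Gamma$, because $m_{\sigma|_B}$ divides $m_\sigma$. Since $\Psi$ is injective, a polynomial lies in $J_\Gamma$ if and only if it is killed by $\lambda_B\otimes1$ for every strongly connected $B\subset V$ with $|B|\ge2$.

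Suppose that $f\in R_V$ satisfies the conditions in (b), and fix $v\in(\nc^*)^V$. The conditions for the wheels $v|_B$ are invariant under simultaneous translation and scaling of the $y_a$. So they hold for each homogeneous term of the Taylor series of $f$ at $v$. Each term thus lies in $J_{\Gamma_v}$. Hence $f\in J_V$ in the completed local ring at every $v$, and so $f\in J_V$.

Conversely, for a wheel $v$ on $B$, each $\Pi_\sigma$ is divisible by $m_{\sigma|_B}$. So the elements of $J_V$ satisfy the conditions.

(c) The first claim holds because $\Pi_\sigma/m_\sigma$ is a unit at $v$. The isomorphism is the global cohomology of Lemma \ref{dec}.

For the equivariance, number the parallel edges, so that the group acts on $\nc^E$ and on $\cE_\Gamma$. The perverse filtration and the isotypic decomposition of its graded pieces are canonical. So is the identification of the multiplicity space with $J_{\Gamma/\cP}$, since that space is the image of the costalk along $O_\cP$ in the stalk. The group is finite, so the filtration splits equivariantly. \qed

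\medskip
This proof works at one point at a time, and it uses only the factorization $\zeta_{ab}=(y_a-y_b)^{n_{ab}}\cdot(\text{unit})$. So it also applies when the $\zeta_{ab}$ are built from arbitrary nonzero holomorphic functions on $\nc^*$, as in \cite{DI}. In that setting (\ref{quad}) and (\ref{serre}), multiplied by further currents, generate every stalk of the sheaf of admissible families. Parts (b) and (c) then hold for the sheaf of ideals $J_V$.

\begin{ex}\

{\bf Case I.} Let $\Gamma$ be an oriented cycle. Then $\rho=1$ and $P_\Gamma=1$. The one syzygy expresses the vanishing of the sum of the $y_a-y_b$ over the edges. The wheel condition is the plain vanishing condition of \cite{FO}.

Next let $\Gamma$ be the oriented triangle whose sides have multiplicities $r\le s$ and $1$. Then $\rho=r+s-1$ and
\[
J_\Gamma=\bigl((y_1-y_2)^r,\ (y_2-y_3)^s,\ y_3-y_1\bigr)=\bigl((y_1-y_2)^r,\ y_3-y_1\bigr).
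\]
Part (c) gives $P_\Gamma=1+t+\dots+t^{r-1}$. There is no smaller wheel, so $\cK_\Gamma=\Sigma_\Gamma\otimes\nc[y_1]$, and its lowest degree is $s$.

For $s=r$ and $s=r+1$ we therefore need a condition of order $\lceil\rho/2\rceil-1$ and a relation of degree $\lfloor\rho/2\rfloor+1$. For $r=1$ we need a relation of degree $\rho$. Every graph occurs as some $\Gamma_v$: give the vertices distinct colours, and balance the degrees of the $Q_{ij}$ by generic linear factors. So the three bounds are sharp for every $\rho$.

{\bf Case II.} The seven-variable wheel of \cite{NT} consists of two vertices joined by two paths in each direction, and it has nine edges. So $\rho=3$, the variety $M_\Gamma$ is the quadric cone $\xi_1\xi_2=\xi_3\xi_4$, and $P_\Gamma=1+t$. The first-order condition found there corresponds to $IH^2$ of this cone.

{\bf Case III.} Let $(a_{ij})$ be a symmetrizable Cartan matrix, put $b_{ij}=d_ia_{ij}$, and take $Q_{ij}=q^{b_{ij}}z-w$. Theorem \ref{main} presents the corresponding quantum loop algebra, with its complete ideal of relations, for every $q^2\neq1$. In the families of \cite{N2,N4}, each generating relation involves at most two nodes. This fails in general.

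Take $(d_1,d_2,d_3)=(3,4,1)$ and $b_{ij}=-12$ for $i\ne j$, with $q$ not a root of unity. Let $v$ have the coordinates
\[
1,q^6,q^{12},q^{18}\ \ (\text{colour }1),\qquad q^6,q^{14},q^{22}\ \ (\text{colour }2),\qquad q^{10},q^{12}\ \ (\text{colour }3).
\]
An edge multiplies the coordinate by $q^{2d_i}$ within the colour $i$, and by $q^{-12}$ between different colours. So $\Gamma_v$ is a single oriented cycle of length nine, and $\cK_{\Gamma_v}\neq0$.

Its subgraphs on two colours are acyclic, and $\cK=0$ for an acyclic graph. Hence, near $v$, all relations on two nodes follow from the quadratic ones, while the relation of the cycle does not. The stabilizer of $v$ in $G$ is trivial, so this remains true after taking $G$-invariants. Thus $K^+$ is not generated by relations on two nodes.

{\bf Case IV.} Let $\theta_p(z)=(p;p)_\infty(z;p)_\infty(p/z;p)_\infty$. The elliptic functions $q^{-a_{ij}}\theta_p(q^{a_{ij}}z)/\theta_p(q^{-a_{ij}}z)$ of \cite{DI} arise from
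\[
Q_{ij}=q^{a_{ij}}z-w,\qquad u_{ij}(z)=(pq^{a_{ij}}z;p)_\infty/(pq^{-a_{ij}}z;p)_\infty .
\]
The wheels are those of the trigonometric algebra. The elliptic algebra is topologically free over $\nc[[p^{1/2}]]$, and (\ref{quad}) and (\ref{serre}) are a complete set of relations for it.
\end{ex}

Some questions remain open. Our list of relations is complete but in general not minimal, since part of $\Sigma_\Gamma$ may follow from smaller wheels. We do not know a formula for the size of the indispensable part when $\Gamma$ contains a smaller wheel. We also have no closed formula for a basis of $\Sigma_\Gamma$. The relations of Definition 2.2 are found by solving a finite linear system that depends only on the graph. Finally, we have built the Hopf algebra for transcendental structure functions only with $p$ a formal parameter, and we have not shown that $U\to\hat U$ is injective. A convergent theory would need highest weight representations for general $g$.

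\end{document}
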